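\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\bb}{{\bullet\bullet}}
\newcommand{\bw}{{\bullet\circ}}
\newcommand{\ww}{{\circ\circ}}
\newcommand{\ns}{\mathrm{ns}}
\newcommand{\np}{\mathrm{np}}

\title{On the differential transcendence of the generating functions of convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generating functions for the combinatorial types of convex polyhedra, counted by vertices, faces or edges. For rooted polyhedra these have long been known to be algebraic. We prove that for unrooted polyhedra they satisfy no algebraic differential equation. In particular, the numbers of polyhedra satisfy no linear recurrence with polynomial coefficients.

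The proof shows that the rotations of each large prime order give rise to a branch point which no other symmetry can cancel. On the way we show that polyhedra with a distinguished mirror plane, weighted by their symmetries, have a D-finite generating function.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two three-dimensional convex polyhedra have the same \emph{combinatorial type} if their face lattices are isomorphic. For example, there are two types with five vertices, the square pyramid and the triangular bipyramid. By the theorems of Steinitz and Whitney, the types correspond to the unlabelled 3-connected planar graphs. From now on a \emph{polyhedron} means a combinatorial type. Let
\[P(X,Y)=\sum_{\Pi}X^{v(\Pi)}Y^{f(\Pi)}\]
count polyhedra by vertices and faces. Then
\[P(t,1)=t^4+2t^5+7t^6+34t^7+257t^8+\cdots\]
counts them by vertices, and by duality also by faces. Euler's formula shows that
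\[t^{-2}P(t,t)=t^6+t^8+2t^9+2t^{10}+4t^{11}+12t^{12}+\cdots\]
counts them by edges.

The problem of finding the law behind these numbers goes back to Steiner; see \citet{Fed75} for its history. For \emph{rooted} polyhedra it was solved by \citet{T63} and by \citet{MS68}, and the generating functions are algebraic. \citet{BW85} proved that almost all polyhedra are asymmetric, which gives the asymptotics of the unrooted numbers.

Exact results for unrooted polyhedra are harder to obtain. \citet{T80} counted those whose faces are all triangles, and \citet{Wor81} developed a recursive method for counting planar maps up to rotations and reflections. \citet{Wal82} counted polyhedra with mirror images regarded as distinct. For that version of the problem \citet{F07} showed that the rotations of each given order are counted by algebraic series.

These results leave open the nature of the unrooted generating functions. A power series is \emph{D-finite} if it satisfies a linear differential equation with polynomial coefficients, or equivalently if its coefficients satisfy a linear recurrence with polynomial coefficients. It is \emph{D-algebraic} if it satisfies a non-trivial polynomial differential equation. Either property would give a short recurrence for the number of polyhedra. \citet{P18}, who conjectures that the coefficients of $P(t,1)$ can be computed in polynomial time, points out that this is possible for every D-algebraic series. The leading asymptotics are no obstruction, since the symmetric polyhedra do not affect them.

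We prove here that neither $P(t,1)$ nor $P(t,t)$ is D-algebraic (Theorem~\ref{thm:main}). As far as we know, neither series had previously been shown not to be D-finite.

In Section~\ref{sec:sym} we sort the symmetries of polyhedra into six classes, and find in closed form the contribution of the rotations of order $k\geq3$. This is essentially one fixed function evaluated at $t^k$.

In Section~\ref{sec:main} we prove the main theorem, given one proposition about mirror symmetry. A standard way to disprove D-finiteness is to find a singularity in each term of an infinite sum and check that the other terms cannot cancel it; see for instance \citet{BP03} or \citet{BCG18}. This is not enough for non-linear equations, whose solutions may have infinitely many singularities. We show that our singularities are branch points which can be encircled independently of one another, and that no single equation can hold for all the resulting branches.

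The proposition is proved in Section~\ref{sec:mirror}, by following a mirror plane through the decomposition of a planar map into 2-connected and 3-connected pieces.

\section{Polyhedra with a symmetry}\label{sec:sym}

We start from the identity
\begin{equation}\label{eqn:burnside}
P(X,Y)=\sum_\Pi\ \sum_{g\in\Aut\Pi}\frac{X^{v(\Pi)}Y^{f(\Pi)}}{|\Aut\Pi|}.
\end{equation}
By a theorem of \citet{M71}, every polyhedron has a realisation on which its whole automorphism group acts by orthogonal transformations. Each $g$ is then either a rotation $h$ or a product $\mu h$, where $\mu$ is the reflection in the plane perpendicular to the axis of $h$. Writing $k$ for the order of $h$, we have six classes:
\begin{align*}
\text{I: }&g=h,\ k=1 & \text{IV: }&g=\mu h,\ k=1\\
\text{II: }&g=h,\ k=2 & \text{V: }&g=\mu h,\ k\geq3\text{ odd}\\
\text{III: }&g=h,\ k\geq3 & \text{VI: }&g=\mu h,\ k\text{ even.}
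\end{align*}
The \emph{contribution} of a class is the corresponding part of the sum~\eqref{eqn:burnside}.

In class VI no odd power of $g$ fixes a point of the surface. All orbits of $g$ on vertices and on faces therefore have even length, so $v$ and $f$ are both even. We will need nothing else about this class.

For classes I and II we use known results.

\begin{thm}[\citealp{MS68,F07}]\label{thm:known}
The generating function of rooted 3-connected planar maps, by vertices and faces, is algebraic. So is that of rooted 3-connected planar maps equipped with a rotation of order 2 of the underlying unrooted map.
\end{thm}

A series in several variables is D-finite if its partial derivatives span a finite-dimensional space over the rational functions. By results of \citet{L88,L89}, D-finite series include the algebraic series and their logarithms. They are closed under sums, products, derivatives, Hadamard products, diagonals, and substitution of algebraic series without constant term. Two consequences will be used without further comment.
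\begin{itemize}
\item We may divide each coefficient by the sum of two of its exponents, shifted by a constant, provided this is positive on every term. This is a Hadamard product.
\item We may set a variable $Y$ equal to 1 if its exponent never exceeds twice that of another variable $X$. To do so, replace $X$ by $X^2$, divide by $1-Y$ and take the diagonal.
\end{itemize}
A polyhedron has $4(v+f-2)/|\Aut\Pi|$ distinct rootings. Hence Theorem~\ref{thm:known} shows that the contributions of classes I and II are D-finite.

\subsection{Blocks and networks}\label{ssec:blocks}

A \emph{map} is a connected graph with at least one edge, possibly with loops and multiple edges, embedded in the oriented sphere. Its \emph{cells} are its vertices (of kind $\bullet$) and its faces (of kind $\circ$). Its \emph{quadrangulation} has a black vertex at each vertex, a white vertex in each face, and an edge through each corner. An orientation-preserving automorphism which fixes a corner is trivial.

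In all generating functions of maps with extra structure, an isomorphism class is weighted by the reciprocal of its number of automorphisms. For rooted objects this weight is 1.

Let $N(x,y)$ count maps rooted at a corner, by vertices and faces, including a term $xy$ for the trivial map with no edge. Then \citep{T68,A85}
\begin{equation}\label{eqn:N}
N=\alpha\beta(1-2\alpha-2\beta),\qquad\text{where}\quad x=\alpha(1-\alpha-2\beta),\quad y=\beta(1-2\alpha-\beta).
\end{equation}
Put $L=N/(xy)$. A non-trivial rooted map is \emph{primitive} if its root face meets its root vertex only at the root corner. Every rooted map splits uniquely into a sequence of primitive ones. So $L=1/(1-I)$, where $I$ counts primitive maps by their non-root cells.

A \emph{block} is a non-separable map; a single edge and a single loop are blocks. In a block, a face meets a vertex in at most one corner. A map with a distinguished block is obtained, in a unique way, by inserting a possibly trivial rooted map into each corner of that block \citep{T63}. A rooted map is primitive exactly when its root corner is a corner of a block at which the insertion is trivial.

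A \emph{network} is a rooted block with at least two edges, with its root edge removed. Let $D(x,y)$ count networks by the vertices and faces not incident with the root edge. Then \citep{BT64}
\begin{equation}\label{eqn:D}
xyD=\xi\eta(1-\xi-\eta),\qquad\text{where}\quad x=\xi(1-\eta)^2,\quad y=\eta(1-\xi)^2.
\end{equation}
Let $D^\ns$ and $D^\np$ count the networks which are not series compositions and not parallel compositions respectively, so that
\begin{equation}\label{eqn:Dsp}
D=\frac{D^\ns}{1-xD^\ns}=\frac{D^\np}{1-yD^\np}.
\end{equation}

Every block with at least three edges has a canonical \emph{decomposition tree} \citep{T66,CFKS08}. Its nodes are polyhedral (that is, 3-connected) maps, polygons, and bonds (the duals of polygons). Each node has at least three edges, and no two polygons and no two bonds are adjacent. A block with a distinguished node is obtained, in a unique way, by replacing each edge of the node by a network. The networks are arbitrary for a polyhedral node, non-series for a polygon, and non-parallel for a bond.

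The quadrangulation of a node is a subgraph of the quadrangulation of the block. Each edge of the tree corresponds to a 4-cycle of the latter, which separates the block into two networks.

\subsection{Class III}\label{ssec:III}

Fix $k\geq3$. A rotation $h$ of order $k$ of a map fixes exactly two cells, its \emph{poles}, and no edge.

\begin{prop}\label{prop:centre}
If the poles of $h$ are a vertex and a face incident with it, then no block is $h$-invariant. Otherwise exactly one block is $h$-invariant, and its decomposition tree has exactly one $h$-invariant node. The poles are cells of this block and of this node, and have the same kinds there.
\end{prop}

\begin{proof}
Suppose a block is invariant. Since $h$ fixes none of its corners, it preserves none of the inserted maps. So no other block is invariant, and the poles are cells of the block. If they were incident, they would meet in at least $k$ corners of the block, which is impossible.

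Suppose instead that no block is invariant. The centre of the tree of blocks and cut vertices is then a fixed vertex, and $h$ preserves none of the branches at this vertex. The other pole must therefore be a face. Its boundary is connected and invariant, so it meets two branches and passes through the fixed vertex.

An invariant block has at least $k$ edges. If $h$ preserved an edge of its decomposition tree, then $h^2$ would fix the four edges of the corresponding 4-cycle and so be trivial. Hence the tree has exactly one invariant node. No edge of this node is fixed, so the poles are cells of the node.
\end{proof}

Following \citet{Lis81}, we pass to the quotient by $h$. This is a map with two distinct marked cells, and the original map is its $k$-fold cover branched at these cells. Every map with two distinct marked cells arises in this way.

Let $R_1^\bb$, $R_1^\bw$ and $R_1^\ww$ count maps with an ordered pair of poles of the given kinds, with $x$ and $y$ marking the \emph{other} vertices and faces. We change the subscript to 2 when the cover is required to be a block, and to 3 when it is required to be polyhedral. Rooted versions of the following formulas are due to \citet{Wal82} and \citet{F07}. We give a derivation because we need their exact form.

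\begin{thm}\label{thm:rot}
Define series $r$, $s$ and $\omega$ by
\[r=x(1+s)^2,\qquad s=y(1+r)^2,\qquad \omega=\frac{rs}{(1+r+s)^2}.\]
For every $k\geq3$ we have $R_3^\ww(x,y)=R_3^\bb(y,x)$ and
\begin{equation}\label{eqn:R3}
R_3^\bw=-\log(1-\omega),\qquad R_3^\bb=\log\frac{(1-\omega)(1+r+s)}{(1+r)(1+y)}.
\end{equation}
With $\phi$ denoting Euler's function, the rotations of order $k$ contribute
\begin{equation}\label{eqn:III}
\frac{\phi(k)}{4k}\Big(X^2R_3^\bb(X^k,Y^k)+2XYR_3^\bw(X^k,Y^k)+Y^2R_3^\ww(X^k,Y^k)\Big).
\end{equation}
\end{thm}

\begin{proof}
The first statement is duality. Let $\Phi(x,y)$ count all maps, and put $\theta=x\partial_x+y\partial_y$. Rooting gives $2(\theta-2)\Phi=N-xy$. As $R_1^\bw=\Phi_{xy}$ and $R_1^\bb=\Phi_{xx}$, these are the series without constant term which satisfy
\[2\theta R_1^\bw=N_{xy}-1,\qquad 2\theta R_1^\bb=N_{xx}.\]
From~\eqref{eqn:N} we find $dN=\beta\,dx+\alpha\,dy$. With $\lambda=1-2\alpha-2\beta$ and $\delta=\lambda^2-4\alpha\beta$, it follows that
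\[N_{xy}=\frac\lambda\delta,\qquad N_{xx}=\frac{2\beta}\delta,\qquad \theta\alpha=\frac{\lambda x+2\alpha y}\delta,\qquad \theta\beta=\frac{2\beta x+\lambda y}\delta.\]
Direct substitution now verifies that
\[R_1^\bw=-\log(1-\alpha-\beta),\qquad R_1^\bb=\log\frac{1-\alpha-\beta}{1-\alpha-2\beta}.\]

By Euler's formula, a quotient with $m$ cells other than the poles has $m$ edges and $2m$ corners. A quotient whose poles are an incident vertex and face is a cycle of primitive maps, and these are counted by $\sum_{n\geq1}I^n/n=\log L$. The invariant block of Proposition~\ref{prop:centre} therefore gives
\[R_1^\bw=R_2^\bw(xL^2,yL^2)+\log L,\qquad R_1^\bb=R_2^\bb(xL^2,yL^2).\]
The substitution $(x,y)\mapsto(xL^2,yL^2)$ is invertible. It takes $\xi$ to $\alpha/(1-\alpha-2\beta)$ and $\eta$ to $\beta/(1-2\alpha-\beta)$. Hence
\[R_2^\bw=-\log(1-\xi\eta),\qquad R_2^\bb=\log\frac{1-\xi\eta}{1-\eta}.\]

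Next we use the invariant node. If it is a polygon, both poles are faces. If it is a bond, both poles are vertices and the quotient is a cycle of non-parallel networks. These cycles are counted by $-\log(1-yD^\np)=\log(1+yD)$. So
\[R_2^\bw=R_3^\bw(xD,yD),\qquad R_2^\bb=R_3^\bb(xD,yD)+\log(1+yD).\]
The substitution $(x,y)\mapsto(xD,yD)$ takes $r$ to $\xi/(1-\xi-\eta)$ and $s$ to $\eta/(1-\xi-\eta)$, and~\eqref{eqn:R3} follows.

Finally, a pair $(\Pi,h)$ can be given an orientation and an ordering of the poles in four ways. The result is determined by its quotient together with the angle of $h$, for which there are $\phi(k)$ choices. It has $k$ times as many automorphisms as the quotient. This proves~\eqref{eqn:III}.
\end{proof}

As a check, the terms of~\eqref{eqn:III} with $k=3$ and twelve edges have total weight $7/6$. The cube, the octahedron and the hexagonal pyramid account for $1/6$ each. The two other polyhedra with twelve edges and a threefold axis account for $1/3$ each.

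\section{Differential transcendence}\label{sec:main}

We can now state the main result.

\begin{thm}\label{thm:main}
Neither $P(t,1)$ nor $P(t,t)$ is D-algebraic. In particular, none of the sequences counting convex polyhedra by vertices, by faces or by edges satisfies a linear recurrence with polynomial coefficients.
\end{thm}

We need the following facts about classes IV and V. Their proof is independent of this section, and is postponed to Section~\ref{sec:mirror}.

\begin{prop}\label{prop:mirror}
The contribution of class \textup{IV} is D-finite. There are D-finite series $U^\bullet$ and $U^\circ$, with rational coefficients and no constant term, such that for every odd $k\geq3$ the contribution of class \textup{V} with that value of $k$ is
\begin{equation}\label{eqn:V}
\frac{\phi(k)}{4k}\Big(X^2U^\bullet(X^k,Y^k)+Y^2U^\circ(X^k,Y^k)\Big).
\end{equation}
\end{prop}

In class V the reflection $\mu$ is determined by the axis of $h$. Hence~\eqref{eqn:V} is coefficientwise at most~\eqref{eqn:III}.

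Fix $\varepsilon\in\{0,1\}$ and set $(X,Y)=(t,t^\varepsilon)$. For a series $W$ in two variables we abbreviate $W(z,z^\varepsilon)$ to $W(z)$. Since $f\leq2v-4$ for every polyhedron, all our D-finite series remain D-finite under this specialisation.

Let $T(t)$ be the odd part of $P(t,t^\varepsilon)$. Class VI does not contribute to it, so
\begin{equation}\label{eqn:T}
T(t)=T_1(t)+\sum_{k\geq3}T_k(t).
\end{equation}
Here $T_1$ comes from classes I, II and IV, and is D-finite. For $k\geq3$, the series $T_k$ is the odd part of~\eqref{eqn:III}, plus that of~\eqref{eqn:V} if $k$ is odd. It is a linear combination of functions $t^jW(\pm t^k)$, where $0\leq j\leq2$ and $W$ is one of the five D-finite series
\begin{equation}\label{eqn:five}
R_3^\bb(z),\quad R_3^\bw(z),\quad R_3^\ww(z),\quad U^\bullet(z),\quad U^\circ(z).
\end{equation}
All these series have non-negative, exponentially bounded coefficients.

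\subsection{The branch point of a single term}

After specialisation, $r=z\psi(r)$ for a polynomial $\psi$. Let $\tau$ be the positive root of $\tau\psi'(\tau)=\psi(\tau)$, and put $\rho=\tau/\psi(\tau)$. The two cases are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|c|}
\hline
\varepsilon & s & \psi(r) & \omega & \tau & \rho\\
\hline
0 & (1+r)^2 & (2+2r+r^2)^2 & r/(2+r)^2 & (\sqrt7-1)/3 & (7\sqrt7-17)/32\\
1 & r & (1+r)^2 & r^2/(1+2r)^2 & 1 & 1/4\\
\hline
\end{array}
\]
The series $r(z)$ has radius of convergence $\rho$, and $\rho$ is its only singularity on that circle \citep[Theorem VI.6]{FS09}. Near $\rho$ it is an analytic function of $\sqrt{\rho-z}$, of the form $\tau-C\sqrt{\rho-z}+\cdots$ with $C>0$.

By~\eqref{eqn:R3}, the three series $R_3(z)$ are analytic along $[0,\rho)$, and their derivatives there are $O((\rho-z)^{-1/2})$. By Pringsheim's theorem they converge for $|z|<\rho$, and hence so do $U^\bullet$ and $U^\circ$. It follows that for $k\geq3$ the function $T_k$ is holomorphic in the disc
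\[|t|<t_k:=\rho^{1/k}.\]

\begin{prop}\label{prop:branch}
Let $p$ be an odd prime, and let $\gamma$ denote continuation once around $t_p$. Then $(\gamma-1)^2T_p\neq0$.
\end{prop}

\begin{proof}
In both cases $d\omega/dr>0$ at $r=\tau$. So the derivative of $R_3^\bw$ is asymptotic to a positive multiple of $(\rho-z)^{-1/2}$ as $z\to\rho^-$.

On the other hand, $R_3^\bw$ is analytic at $-\rho$. Indeed, for $-\rho\leq z\leq0$ we have $|r|\leq\tau\leq1$ and $r=z\psi(r)\leq0$. Therefore $r\geq-\rho\psi(0)\geq-1/4$, and so $\omega$ is finite and at most $1/4$.

Coefficientwise, $T_p$ is at most twice~\eqref{eqn:III}. It is at least a positive multiple of
\[t^{1+\varepsilon}\big(R_3^\bw(t^p)+(-1)^\varepsilon R_3^\bw(-t^p)\big).\]
Hence $T_p'(t)$ lies between two positive multiples of $(t_p-t)^{-1/2}$ as $t\to t_p^-$.

The coefficient of $t^n$ in $T_p$ is a sum of fractions $1/|\Aut\Pi|$ with $|\Aut\Pi|\leq12n$. So the first $n$ coefficients have a common denominator which grows at most exponentially. Being D-finite with exponentially bounded coefficients, $T_p$ is thus a G-function. By theorems of the Chudnovskys and Katz, the minimal differential equation of a G-function has only regular singular points \citep[Section 3]{An00}. Every branch of $T_p$ therefore has at most polynomial growth at $t_p$.

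Suppose that $(\gamma-1)^2T_p=0$. Then both
\[(\gamma-1)T_p\qquad\text{and}\qquad T_p-\frac{\log(t_p-t)}{2\pi i}\,(\gamma-1)T_p\]
are single-valued near $t_p$, and hence meromorphic. So $T_p'=g_1+g_2\log(t_p-t)$ with $g_1$ and $g_2$ meromorphic. Such a function cannot be of exact order $(t_p-t)^{-1/2}$.
\end{proof}

\subsection{The branches of the sum}

Choose linear differential equations over $\mathbb Q(z)$ for $T_1$ and for the five series~\eqref{eqn:five}. Let $Z$ be a finite set of algebraic numbers, closed under negation, which contains $0$, $\rho$ and all finite singular points of these equations. Every branch of $T_k$ can be continued along any path on which $t^k\notin Z$.

The set
\[\Sigma=\{t:|t|<1,\ t^k\in Z\text{ for some }k\geq1\}\]
has no accumulation point in the open unit disc. On any smaller disc $|t|\leq\kappa<1$, the terms $T_k$ with $k$ large are holomorphic and of size $O(\kappa^k)$. So~\eqref{eqn:T} can be continued term by term along any path in the unit disc which avoids $\Sigma$. We regard all branches as germs at a small base point $t_0>0$ outside $\Sigma$.

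\begin{prop}\label{prop:cube}
There are germs $\Delta_p$, indexed by the sufficiently large primes and linearly independent over $\mathbb C$, such that $T+\sum_{p\in S}\Delta_p$ is a branch of $T$ for every finite set $S$ of these primes.
\end{prop}

\begin{proof}
We first show that if $p$ is a large prime, then
\begin{equation}\label{eqn:nocancel}
t_p^{\,k}\notin Z\qquad\text{for }1\leq k<p.
\end{equation}
Otherwise $t_p^{\,k}$ and $t_p^{\,p}=\rho$ both lie in the number field $\mathbb Q(Z)$. So does $t_p$, as $k$ and $p$ are coprime. The norm of $\rho$ from this field to $\mathbb Q$ is then the $p$th power of a rational number. But this norm is a fixed positive power of $-27/512$ if $\varepsilon=0$, and of $1/4$ if $\varepsilon=1$. Only finitely many $p$ are therefore possible.

For an odd prime satisfying~\eqref{eqn:nocancel}, define a loop $\gamma_p$ avoiding $\Sigma$ as follows. It runs from $t_0$, inside $|t|<t_p$, to a point just to the left of $t_p$. It then goes once around $t_p$ and returns by the same route. We take the circle so small that it lies in $|t|<t_{p+1}$ and encloses no other point of $\Sigma$. Continuation along $\gamma_p$ has the following effects.
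\begin{itemize}
\item If $k>p$, the original branch of $T_k$ is unchanged, because it is holomorphic in $|t|<t_{p+1}$.
\item If $k<p$, \emph{every} branch of $T_k$ is unchanged, by~\eqref{eqn:nocancel}.
\item The original branch of $T_p$ changes by $\Delta_p:=(\gamma_p-1)T_p$.
\end{itemize}
Following the loops $\gamma_p$ for $p\in S$, in increasing order of $p$, thus takes $T$ to $T+\sum_{p\in S}\Delta_p$.

If $q<p$ then $(\gamma_p-1)\Delta_q=0$, since $\Delta_q$ is a difference of two branches of $T_q$. By Proposition~\ref{prop:branch}, $(\gamma_p-1)\Delta_p\neq0$. So no $\Delta_p$ is a linear combination of earlier ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (given Proposition~\ref{prop:mirror})]
D-algebraic series are closed under linear combinations and under $t\mapsto-t$. It is therefore enough to show that $T$ is not D-algebraic.

Suppose that $Q(t,T,T',\ldots,T^{(n)})=0$ for a non-zero polynomial $Q$. Let $\mathcal M$ be the field of meromorphic germs at $t_0$, and write
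\[\mathbf j(g)=(g,g',\ldots,g^{(n)})\in\mathcal M^{n+1}.\]
Regard $Q$ as a polynomial function on $\mathcal M^{n+1}$, of degree $d\geq1$. Let $H$ be the symmetric $d$-linear form associated with its homogeneous part of degree $d$, so that $H\neq0$.

Every branch of $T$ satisfies the same equation. For distinct large primes $p_1,\ldots,p_d$, Proposition~\ref{prop:cube} gives
\[0=\sum_{S\subseteq\{p_1,\ldots,p_d\}}(-1)^{d-|S|}\,Q\Big(\mathbf j(T)+\sum_{p\in S}\mathbf j(\Delta_p)\Big)=d!\,H\big(\mathbf j(\Delta_{p_1}),\ldots,\mathbf j(\Delta_{p_d})\big).\]
Now take $d$ disjoint sets of $n+1$ large primes. The germs $\Delta_p$ in each set are linearly independent over $\mathbb C$, so their Wronskian is non-zero. The vectors $\mathbf j(\Delta_p)$ from each set hence form a basis of $\mathcal M^{n+1}$. Letting $p_i$ range over the $i$th set, we conclude that $H=0$, a contradiction.
\end{proof}

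\section{Classes IV and V}\label{sec:mirror}

We now turn to the proof of Proposition~\ref{prop:mirror}. As in the work of \citet{T80} and \citet{Wor81}, we cut a symmetric map along its mirror.

A \emph{mirror map} is a map together with a reflection which preserves it, and a choice of upper hemisphere. The fixed circle of the reflection is the \emph{equator}, and the cells strictly above it are \emph{inner}. The reflection preserves the colours of the quadrangulation. So the equator is a simple cycle made up of edges of the quadrangulation and diagonals of its faces, which we call \emph{steps}. A step of kind $\bb$ runs along an edge of the map, and a step of kind $\ww$ crosses one. A step of kind $\bw$ or ${\circ\bullet}$ passes through a corner, and these last two kinds are equally numerous.

We give a mirror map the weight $x^iy^ja^mb^nc^l$ if it has $i$ inner vertices and $j$ inner faces, and its equator meets $m$ vertices, $n$ faces and $2l$ corners. Such a map has $e=2i+2j+m+n-2$ edges. Moreover,
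\begin{itemize}
\item the corners off the equator form $e-l$ pairs;
\item $m-l$ edges lie along the equator, $n-l$ cross it, and the others form $i+j+l-1$ pairs.
\end{itemize}
Rooting at a step of a given kind corresponds to applying one of the operators
\[\theta_\bb=a\partial_a-c\partial_c,\qquad\theta_\ww=b\partial_b-c\partial_c,\qquad\theta_\bw=c\partial_c.\]
The index $\iota$ will range over these three kinds. Let $F_1$, $F_2$ and $F_3$ count the mirror maps which are respectively arbitrary, blocks, and polyhedral.

Call a substitution \emph{admissible} if it multiplies each of $x,y,a,b,c$ by an algebraic power series with constant term 1. Its formal inverse also multiplies each variable by a series with constant term 1. These series are algebraic too: the five new variables are algebraically independent, so by comparing transcendence degrees the old variables are algebraic over them. Hence, if $\sigma$ is admissible, a series $F$ is algebraic or D-finite exactly when $F\circ\sigma$ is.

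\subsection{Arbitrary mirror maps}

\begin{prop}\label{prop:F1}
The three series $\theta_\iota F_1$ are algebraic, and $F_1$ is D-finite.
\end{prop}

\begin{proof}
Define a \emph{half-map} to be a map with black and white vertices and a distinguished outer face, subject to two conditions. Each monochromatic edge separates the outer face from a triangle whose other two sides are bichromatic. All remaining non-outer faces are quadrangles. By taking the upper half of the quadrangulation, we identify mirror maps with the half-maps whose outer boundary is a simple cycle.

We first count half-maps with no condition on the boundary. Give weights $x$ and $y$ to \emph{all} black and white vertices, $a$ and $b$ to black and white outer corners, and $c$ to boundary steps from black to white. Let $A_\iota$ count half-maps rooted at a boundary step of kind $\iota$.

Deleting the monochromatic edges leaves a bipartite map whose non-outer faces are quadrangles. Let $B(z)=\sum_{\ell\geq1}B_\ell z^\ell$ count such maps with outer degree $2\ell$, rooted at an outer corner of a given colour. The series is the same for both colours, and $B_1=N$. Deleting the root edge gives
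\[B=z(x+B)(y+B)+\frac{B-Nz}{z},\]
so $B$ is algebraic.

To recover the half-map, we divide the boundary into consecutive pieces of length 1 or 2, and close off each piece of length 2 with a monochromatic edge. With $z$ marking $\ell$, the weighted divisions beginning with a step of kind $\bb$, $\ww$ or $\bw$ have generating functions
\[\frac{az(1-bz)}{E},\qquad\frac{bz(1-az)}{E},\qquad\frac{abcz}{E},\qquad\text{where }E=(1-az)(1-bz)-abcz.\]
Write $E=(1-\lambda_+z)(1-\lambda_-z)$. By partial fractions, each $A_\iota$ is a linear combination of $B(\lambda_+)$ and $B(\lambda_-)$, with coefficients algebraic over $\mathbb Q(a,b,c)$. These evaluations make sense because $B$ is a series in $x$ and $y$ whose coefficients are polynomials in $z$. So each $A_\iota$ is algebraic.

The half-maps rooted at a black or a white outer corner, including the single vertex, are counted by
\[C_\bullet=x+A_\bb+A_\bw\qquad\text{and}\qquad C_\circ=y+A_\ww+A_\bw.\]
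The root step of a half-map either runs along a bridge, or lies on a unique simple cycle of the boundary. The half-map then consists of this bridge, or of the disc bounded by this cycle, with a corner-rooted half-map attached at each boundary vertex. A bridge is bichromatic, so
\[(\theta_\iota F_1)(x,y,aC_\bullet,bC_\circ,c)=\begin{cases}A_\iota&\text{if }\iota=\bb\text{ or }\ww,\\ A_\bw-abc\,C_\bullet C_\circ&\text{if }\iota=\bw.\end{cases}\]
Both $C_\bullet/x$ and $C_\circ/y$ are algebraic power series with constant term 1. The left side is thus obtained from $(\theta_\iota F_1)(x,y,ax,by,c)$ by an admissible substitution. Hence this series is algebraic, and so is $\theta_\iota F_1$.

Finally, $\theta_\bb+\theta_\ww+2\theta_\bw$ multiplies each term by $m+n\geq1$. Dividing by this factor shows that $F_1$ is D-finite.
\end{proof}

\subsection{Mirror blocks}

Put $K=1+\theta_\bw F_1/(abc)$. This counts the symmetric rooted maps which can be inserted into a corner on the equator, each weighted by the factor by which it changes the weight of the host. It is algebraic, with constant term 1. Symmetric insertions into all the corners of a mirror block multiply its weight by $L^{e-l}K^{2l}$. This amounts to applying the admissible substitution
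\[\sigma_1:(x,y,a,b,c)\mapsto(xL^2,\,yL^2,\,aL,\,bL,\,cK^2/L)\]
and dividing by $L^2$.

\begin{prop}\label{prop:F2}
The three series $\theta_\iota F_2$ are algebraic, and $F_2$ is D-finite.
\end{prop}

\begin{proof}
A step of kind $\bb$ or $\ww$ picks out an invariant edge, and hence an invariant block. For these two kinds we get
\[(\theta_\iota F_2)\circ\sigma_1=L^2\,\theta_\iota F_1.\]

For a mirror map rooted at a corner on the equator, the reflection reverses the sequence of primitive pieces. So $K=(1+J)/(1-I)=L(1+J)$, where $J$ counts the symmetric primitive pieces with the same normalisation as $K$. Such a piece is a rooted mirror block with symmetric insertions in every corner except the root corner. Allowing an insertion there as well multiplies the count by $K$, so
\[(\theta_\bw F_2)\circ\sigma_1=L^2\,abc\,JK=abc\,KL(K-L).\]
All three right sides are algebraic, and hence so are the series $\theta_\iota F_2$. D-finiteness of $F_2$ follows as for $F_1$.
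\end{proof}

\subsection{Mirror polyhedra}

The four mirror blocks with one edge have weights $ay$, $a^2bc$, $bx$ and $ab^2c$. The symmetric networks which can replace an edge along the equator, or an edge across it, are therefore counted by
\[D_\bullet=\frac{\theta_\bb F_2-ay-a^2bc}{a^2y}\qquad\text{and}\qquad D_\circ=\frac{\theta_\ww F_2-bx-ab^2c}{b^2x}\]
respectively. The denominators remove the cells incident with the root edge. Both are algebraic power series with constant term 1. Replacing all the edges of a node symmetrically by networks multiplies its weight by $D^{i+j+l-1}D_\bullet^{m-l}D_\circ^{n-l}$. This amounts to applying the admissible substitution
\[\sigma_2:(x,y,a,b,c)\mapsto\big(xD,\,yD,\,aD_\bullet,\,bD_\circ,\,cD/(D_\bullet D_\circ)\big)\]
and dividing by $D$.

We also need the non-series and non-parallel symmetric networks. In a network counted by $D_\bullet$, the reflection preserves each series component. It reverses the order of the parallel components, so that the middle position is taken by a symmetric component or by a face. This and the dual statement give
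\begin{equation}\label{eqn:symnet}
D_\bullet=\frac{D_\bullet^\ns}{1-aD_\bullet^\ns}=\frac{D_\bullet^\np+bcD^\np}{1-yD^\np},\qquad
D_\circ=\frac{D_\circ^\np}{1-bD_\circ^\np}=\frac{D_\circ^\ns+acD^\ns}{1-xD^\ns}.
\end{equation}
By~\eqref{eqn:Dsp} and~\eqref{eqn:symnet}, all these network series are algebraic with constant term 1.

\begin{prop}\label{prop:F3}
The series $F_3$ is D-finite.
\end{prop}

\begin{proof}
We use the dissymmetry argument for trees, which was applied to decomposition trees by \citet{CFKS08}. The reflection acts on the decomposition tree of a mirror block with at least three edges. Either it fixes a non-empty subtree, or it fixes no node and reverses a single edge. In both cases
\[\#\{\text{fixed nodes}\}-\#\{\text{edges with both ends fixed}\}+\#\{\text{reversed edges}\}=1.\]
We sum this identity over all such mirror blocks. The right side gives $F_2$ minus a polynomial. A fixed node is itself a mirror map, since its quadrangulation is an invariant subgraph. The left side therefore has the following parts.

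\emph{Polyhedral nodes} give $(F_3\circ\sigma_2)/D$.

\emph{Polygons} either lie along the equator, or cross it at two points, each of which is a vertex or the middle of an edge. Those with at least three edges are counted by
\[y\Big(\log\frac1{1-a}-a-\frac{a^2}2\Big)+\frac{b^2x(a^2c^2+2ac+x)}{2(1-x)}.\]
To this we apply the analogue of $\sigma_2$ formed from $D^\ns$, $D_\bullet^\ns$ and $D_\circ^\ns$, and divide by $D^\ns$. The result is D-finite. \emph{Bonds} give the dual series.

\emph{An edge with both ends fixed} corresponds to a 4-cycle, each side of which is preserved by the reflection. The equator passes through its two black vertices or through its two white vertices. The two sides are symmetric networks other than the single edge, and they are neither both series nor both parallel. This gives
\[\frac{a^2y}2\Big((D_\bullet-1)^2-(D_\bullet-D_\bullet^\ns)^2-(D_\bullet-D_\bullet^\np)^2\Big)\]
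plus the dual series, and both are algebraic.

\emph{A reversed edge} corresponds to a 4-cycle whose two sides are exchanged, so this cycle is the equator. The two ends of the edge are isomorphic nodes, and hence polyhedral. This gives the algebraic series
\[\tfrac12a^2b^2c^2\,(D^\ns+D^\np-D-1).\]

Since $F_2$ is D-finite, so is $(F_3\circ\sigma_2)/D$, and hence so is $F_3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mirror}]
A polyhedron with a reflection can be given an orientation and an upper hemisphere in four ways. So class IV contributes $\frac14F_3(X^2,Y^2,X,Y,1)$. This is D-finite by Proposition~\ref{prop:F3}; we may set $c=1$ because $l\leq m$.

For class V, fix an odd $k\geq3$. Both $\mu=g^k$ and $h=g^{k+1}$ are determined by $g$. The quotient by $h$ is a mirror map with a marked inner cell, the upper pole. Conversely, any mirror map with a marked inner cell has a $k$-fold cover, branched at this cell and its mirror image. The cover is a mirror map on which $h$ commutes with the reflection.

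Let $G_1^\bullet$ and $G_1^\circ$ count mirror maps with a marked inner vertex or face, the marked cell being given no weight. As before, we change the subscript to 2 or 3 when the cover is required to be a block or polyhedral. The series
\[G_1^\bullet=\partial_xF_1\qquad\text{and}\qquad G_1^\circ=\partial_yF_1\]
are D-finite by Proposition~\ref{prop:F1}.

The two poles are of the same kind. By Proposition~\ref{prop:centre}, the cover has a unique $h$-invariant block, with a unique $h$-invariant node. By uniqueness, both are also preserved by $\mu$. Leaving the pole unweighted cancels the factors $L^{-2}$ and $D^{-1}$ which accompany $\sigma_1$ and $\sigma_2$. The invariant block thus gives
\[G_1^\bullet=G_2^\bullet\circ\sigma_1,\qquad G_1^\circ=G_2^\circ\circ\sigma_1.\]

If the invariant node is a polygon, its two faces are the poles and it lies along the equator. The quotient is then a cycle of symmetric non-series networks, and these are counted by $-\log(1-aD_\bullet^\ns)=\log(1+aD_\bullet)$. The case of a bond is dual. So
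\[G_2^\bullet=G_3^\bullet\circ\sigma_2+\log(1+bD_\circ),\qquad G_2^\circ=G_3^\circ\circ\sigma_2+\log(1+aD_\bullet).\]
These equations determine $G_3^\bullet$ and $G_3^\circ$, show that they are D-finite, and do not involve $k$. Put
\[U^\bullet(X,Y)=G_3^\bullet(X^2,Y^2,X,Y,1),\qquad U^\circ(X,Y)=G_3^\circ(X^2,Y^2,X,Y,1).\]
These are D-finite, and have no constant term because the equator meets at least one cell.

As in Theorem~\ref{thm:rot}, there are four choices of orientation and upper hemisphere, there are $\phi(k)$ choices for the angle of $h$, and the cover has $k$ times as many automorphisms as the quotient. This gives~\eqref{eqn:V}.
\end{proof}

\section{Conclusion}

We have shown that the generating functions of convex polyhedra by vertices, faces and edges are not D-algebraic, although their rooted counterparts are algebraic. The obstruction comes from rotations of large prime order, which have no effect on the leading asymptotics.

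Two variants follow from the same proof. The coefficients of the differential equation may be any functions meromorphic in the unit disc, since these are unchanged by the loops $\gamma_p$. The theorem also holds when mirror images are regarded as distinct, since that generating function is twice the contribution of classes I, II and III.

Our result does not conflict with the conjecture of \citet{P18}; it shows that a polynomial-time algorithm cannot come from an algebraic differential equation. We have not treated the class of all unlabelled planar graphs. There the terms for different symmetries are substituted into one another rather than added, and Proposition~\ref{prop:cube} has no immediate analogue.

\end{document}
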